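\documentclass[12pt,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\a{{\alpha}}
\def\e{{\varepsilon}}
\def\W{{\mathcal W}}
\DeclareMathOperator{\osc}{osc}

\newcommand{\CVD}{\hfill $\rule{2.5mm}{2.5mm}$}
\newcommand{\PF}{\noindent{\bf Proof. }}

\title[Boundary reactions with arbitrary weights]{
Boundary reactions with arbitrary weights:\\
a sharp gradient inequality\\
and an optimal symmetry result}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider bounded solutions of
$$
\left\{
\begin{matrix}
-{\rm div}\,(\mu(x)\nabla u)+g(x,u)=0 \qquad
{\mbox{ in $\R^n\times(0,+\infty)$,}}\\
-\mu(x)u_x=f(u)\qquad{\mbox{ on $\R^n\times\{0\}$.}}
\end{matrix}\right.
$$
Sire and Valdinoci proved that, for $n=2$ and $g$ summable in $x$,
stable solutions depend on a single horizontal variable, provided
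that $\mu$ is a Muckenhoupt weight with $\int_0^R\mu\le CR^2$.

We determine exactly the weights for which this theorem is true.
Among those with $\mu$ and $1/\mu$ locally integrable, they are
the ones that satisfy Feller's condition
$$ \int_0^{+\infty}\frac1{\mu(x)}\int_0^x\mu(t)\,dt\,dx=+\infty.$$
In particular, $CR^2$ may be replaced by $e^{CR^2}$, but not by
$e^{R^{2+\e}}$. No regularity is required of the solution, and $g$
only has to be nondecreasing up to a summable error.

The proof rests on a weighted bound for the horizontal Lipschitz
constants of $u$. This bound holds in every dimension, and its
constant is optimal and independent of the weight.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The subject of this paper is the boundary reaction problem
\begin{equation}\label{eq}
\left\{
\begin{matrix}
-{\rm div}\,(\mu(x)\nabla u)+g(x,u)=0 \qquad
{\mbox{ in $\R^{n+1}_+:=\R^n\times(0,+\infty)$,}}\\
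-\mu(x)u_x=f(u)\qquad{\mbox{ on $\R^n\times\{0\}$.}}
\end{matrix}\right.
\end{equation}
Points of $\R^{n+1}_+$ are written as $(y,x)$, and we call $y\in\R^n$
the horizontal variable. For $g=0$ and $\mu=x^{1-2s}$, problem
\eqref{eq} is, up to a constant, the extension \cite{cafS} of the
equation $(-\Delta)^sv=f(v)$. Other weights lead to other complete
Bernstein functions of the Laplacian, see \cite{KM}.

The analogue of De Giorgi's conjecture for \eqref{eq} asks whether a
bounded stable solution has the form
\begin{equation}\label{1D}
u(y,x)=u_o(\omega\cdot y,x)\qquad{\mbox{for some
$\omega\in{\rm S}^{n-1}$.}}
\end{equation}
Cabr\'e and Sol\`a-Morales \cite{CSM} proved this for $n=2$, $\mu=1$
and $g=0$. General weights and interior reactions were treated by Sire
and Valdinoci. Their main result, Theorem~2 in \cite{SV}, gives
\eqref{1D} for $n=2$ under the following hypotheses:
\begin{itemize}
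\item $\mu$ is an $A_2$ weight, locally bounded above and below in
$(0,+\infty)$, and for $R\ge1$
\begin{equation}\label{SVgrowth}
M(R):=\int_0^R\mu(x)\,dx\le CR^2;
\end{equation}
\item $u$ is $C^2$ in the interior, and $\nabla_yu$ is locally bounded
up to the boundary;
\item either $\sup_{|t|\le K}|g(x,t)|$ is summable on $(0,+\infty)$ for
every $K$, or $g(x,t)\,t\ge0$.
\end{itemize}

Later work has mostly concerned particular operators. In the plane, we
mention \cite{CS} for the fractional Laplacian and \cite{HRSV} for
compactly supported kernels; see also \cite{CSerra} for sums of
fractional Laplacians. In $\R^3$, monotone solutions of fractional
equations were classified in \cite{CC,DFV}, and stable solutions for
$s=1/2$ in \cite{FS}. Very recently, stable solutions have been
classified up to dimension $7$ for $f(v)=v-v^3$ and $s\ge1/2$ in
\cite{Gui}, and in all dimensions for unbalanced nondegenerate
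nonlinearities in \cite{BGWW}. For problem \eqref{eq} in its general
form, the closest result known to us is still that of \cite{SV}.

In \cite{SV}, condition \eqref{SVgrowth} serves to bound the whole
energy in a half-ball by $CR^2$. Our starting point is that the
horizontal part of the energy obeys a bound which does not involve the
size of $\mu$ at all. This allows us to find the necessary and
sufficient condition on the weight.
\bigskip

We work under the following assumptions, denoted by $(H)$.
\begin{itemize}
\item The function $\mu$ is positive and measurable, and both $\mu$ and
$1/\mu$ belong to $L^1((0,T))$ for every $T>0$.
\item The function $f$ is locally Lipschitz.
\item The function $g$ is measurable in $x$. For each $K>0$ there is a
function $\ell$, which belongs to $L^1((0,T))$ for every $T>0$, such
that
$$ |g(x,0)|\le\ell(x),\qquad |g(x,a)-g(x,b)|\le\ell(x)\,|a-b|
\quad{\mbox{ if $|a|,|b|\le K$.}}$$
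\end{itemize}
These are implied by the structural assumptions of \cite{SV}.

Set $B_R^+:=B_R\cap\R^{n+1}_+$. Let $\W$ be the space of the functions
$u\in W^{1,1}_{\rm loc}(\R^{n+1}_+)$ with
$\int_{B_R^+}\mu\,(u^2+|\nabla u|^2)<+\infty$ for all $R$, and let
$\W_c$ consist of the elements of $\W$ with bounded support. As we
recall in Section~\ref{reg}, such functions have a trace at every
height $x\ge0$. A bounded $u\in\W$ is a \emph{weak solution} of
\eqref{eq} if
\begin{equation}\label{weak}
\int_{\R^{n+1}_+}\mu\,\nabla u\cdot\nabla\varphi
+\int_{\R^{n+1}_+}g(x,u)\,\varphi
=\int_{\partial\R^{n+1}_+}f(u)\,\varphi
\end{equation}
for all $\varphi\in C^\infty_0(\R^{n+1})$. It is \emph{stable} if, for
the same test functions,\footnote{Where $f$ or $g(x,\cdot)$ is not
differentiable, $f'(u)$ and $g_u(x,u)$ may be given any measurable
values bounded by the Lipschitz constants. One such choice is fixed
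throughout.}
\begin{equation}\label{sta}
Q(\varphi):=\int_{\R^{n+1}_+}\Big(\mu\,|\nabla\varphi|^2
+g_u(x,u)\,\varphi^2\Big)
-\int_{\partial\R^{n+1}_+}f'(u)\,\varphi^2\ \ge\ 0.
\end{equation}

The relevant condition on the weight is
\begin{equation}\label{F}
\lim_{x\to+\infty}\tau(x)=+\infty,\qquad{\mbox{where }}\
\tau(x):=\int_0^x\frac{M(t)}{\mu(t)}\,dt.
\end{equation}
This is Feller's criterion \cite{Feller} for the diffusion generated by
$\mu^{-1}\partial_x(\mu\,\partial_x)$, reflected at $0$, not to reach
$+\infty$ in finite time. The Cauchy--Schwarz inequality gives
$$ R^2\le\big(\tau(2R)-\tau(R)\big)\,\log\frac{M(2R)}{M(R)},$$
so \eqref{F} holds whenever $M(R)\le e^{CR^2}$ for large $R$. For
$\mu=e^{x^p}$ with $p>0$, it holds exactly when $p\le2$.

Of the reactions, we only measure how far they are from being monotone
in the favorable direction. Given a bounded solution $u$, let
$I:=[\inf u,\sup u]$ and
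$$ h(x):=\sup_{{a,b\in I}\atop{a\le b}}\big(g(x,a)-g(x,b)\big),\qquad
h_0:=\sup_{{a,b\in I}\atop{a\le b}}\big(f(b)-f(a)\big).$$
Both are nonnegative. We put
$$ H:=h_0+\int_0^{+\infty}h(x)\,dx.$$
Thus $H$ is finite if $g=g_1+g_2$, with $g_1$ nondecreasing in its
second variable and $\sup_{t\in I}|g_2(x,t)|$ summable.

Our first result is a gradient inequality, for which stability is not
needed:

\begin{thm}\label{GRAD}
Let $n\ge1$ and let $u$ be a bounded weak solution of \eqref{eq} under
assumptions $(H)$. Suppose that
\begin{equation}\label{A}
\begin{split}
&H<+\infty,{\mbox{ and either \eqref{F} holds}}\\
&{\mbox{or }}\ \liminf_{x\to+\infty}\,\osc u(\cdot,x)=0.
\end{split}
\end{equation}
Then $u(\cdot,x)$ is Lipschitz for almost every $x$, and
\begin{equation}\label{grad}
\int_0^{+\infty}\mu(x)\,\|\nabla_yu(\cdot,x)\|^2_{L^\infty(\R^n)}\,dx
\ \le\ \frac12\,H\,\osc u.
\end{equation}
The constant $1/2$ cannot be lowered.
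\end{thm}

Inequality \eqref{grad} is reminiscent of Modica's estimate
\cite{Modica}. Note that the supremum in $y$ is taken inside the
integral, and that neither the weight nor the dimension appears on the
right-hand side.

The main result of the paper is the following:

\begin{thm}\label{SYM}
Let $n=2$ and let $u$ be a bounded and stable weak solution of
\eqref{eq} under assumptions $(H)$. Suppose either that \eqref{A}
holds, or that
\begin{equation}\label{B}
\int_0^{+\infty}\sup_{t\in I}\big(-g(x,t)\,t\big)_+\,dx<+\infty
\quad{\mbox{ and }}\quad
\int_1^{+\infty}\frac{R\,dR}{M(R)}=+\infty.
\end{equation}
Then $u(y,x)=u_o(\omega\cdot y,x)$ for some $\omega\in{\rm S}^1$, which
can be chosen so that $\partial_\omega u$ is either zero almost
everywhere or positive almost everywhere.
\end{thm}

Theorem~\ref{SYM} contains Theorem~2 of \cite{SV}. The case of a
summable $g$ falls under \eqref{A}, and the case $g(x,t)\,t\ge0$ under
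\eqref{B}. In both cases the Muckenhoupt condition and the regularity
hypotheses are removed. The real gain is in \eqref{A}, where
\eqref{SVgrowth} is replaced by \eqref{F}; the alternative \eqref{B}
needs only the usual energy estimate.

The next theorem shows that nothing weaker than \eqref{F} will do, and
that the summability of $h$ cannot simply be dropped:

\begin{thm}\label{OPT}
Let $n=2$.
\begin{itemize}
\item[(i)] Let $\mu$ be any weight as in $(H)$ for which \eqref{F}
fails. Then \eqref{eq}, with $f=0$ and $g=0$, has a bounded stable
solution which is not of the form \eqref{1D}.
\item[(ii)] Let $\mu=(1+x)^\a$ with $\a>7$, so that \eqref{F} holds.
There are $f$ and $g$ satisfying $(H)$ and $g(x,t)\,t\ge0$ for which
\eqref{eq} has a bounded stable solution not of the form \eqref{1D}.
\end{itemize}
\end{thm}

Hence, for a weight $\mu$ as in $(H)$, \emph{the symmetry theorem of
\cite{SV} holds for all $f$ and all summable $g$ if and only if $\mu$
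satisfies \eqref{F}.}

Since Theorem~\ref{GRAD} is valid for every $n$, it also gives
information in higher dimension, for solutions with rotational
invariance:

\begin{thm}\label{ROT}
Let $u$ be a bounded and stable weak solution of \eqref{eq} under
assumptions $(H)$ and \eqref{A}. If $3\le n\le5$ and $u$ is invariant
under the rotations of $(y_1,\dots,y_{n-1})$, then $u=u_o(y_n,x)$. If
$2\le n\le6$ and $u$ is radial in $y$, then $u$ depends only on $x$.
\end{thm}

Two questions are not settled here. The first, and the more important,
is whether \eqref{1D} holds for $n=3$ under \eqref{A}, with no
rotational invariance. As far as we know, for an arbitrary $f$ this is
open even when $g=0$ and $\mu=x^{1-2s}$ with $s>1/2$. The second is the
optimal growth of the weight when $g(x,t)\,t\ge0$ but $H=+\infty$: for
$\mu=(1+x)^\a$, Theorems~\ref{SYM} and~\ref{OPT} leave the range
$1<\a\le7$ undecided.
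\bigskip

Several known ideas enter the proofs. Estimating a gradient by comparing
a solution with its reflections goes back to Brandt \cite{Brandt}; see
also \cite{AC}. Condition \eqref{F} is used through a Khas'minskii
function, see \cite{Grig}. Our main barrier solves a second order
evolution equation for a convex functional, of the kind studied in
\cite{Barbu,Brezis}, but we construct it directly. The passage from an
energy bound to symmetry follows the Liouville arguments of
\cite{BCN,Mos}, in the language of null sequences \cite{PT}. The example
in Theorem~\ref{OPT}(ii) is adapted from the stable radial solutions of
\cite{CabCap}, and the test function used for Theorem~\ref{ROT} is in
the spirit of \cite{CabCap,FRRO}. The new point is the choice of a
barrier whose slope is controlled in $L^2(\mu\,dx)$ independently of
$\mu$.

Section~\ref{reg} collects the regularity facts that we use. The four
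theorems are then proved in order.

\section{Regularity theory for equation \eqref{eq}}\label{reg}

\subsection{Traces and test functions}

We begin with a one-dimensional inequality, which takes the place of the
Muckenhoupt condition.

\begin{lemma}\label{trace}
Given $T,\e>0$, there is $C>0$ such that every
$\varphi\in W^{1,1}((0,T))$ satisfies
$$ \max_{[0,T]}\varphi^2\le\e\int_0^T\mu\,(\varphi')^2
+C\int_0^T\mu\,\varphi^2.$$
\end{lemma}

\PF Divide $[0,T]$ into finitely many intervals $J$ with
$\int_J1/\mu\le\e/2$. For $x,t\in J$, the Cauchy--Schwarz inequality
gives $\varphi(x)^2\le2\varphi(t)^2+\e\int_J\mu\,(\varphi')^2$. It
remains to average over $t\in J$ with respect to $\mu\,dt$.~\CVD
\medskip

Since $1/\mu$ is integrable near $0$, the elements of $\W$ belong to
$W^{1,1}(B_R^+)$ for every $R$. In particular, they are absolutely
continuous on almost every vertical half-line, up to $x=0$. By
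Lemma~\ref{trace}, the trace at any height $x\ge0$ is a continuous map
from $\W$ to $L^2_{\rm loc}(\R^n)$.

\begin{lemma}\label{dens}
If \eqref{weak} or \eqref{sta} holds for all
$\varphi\in C_0^\infty(\R^{n+1})$, then it holds for all
$\varphi\in\W_c$.
\end{lemma}

\PF By $(H)$ and Lemma~\ref{trace}, all the terms in \eqref{weak} and
\eqref{sta} are continuous with respect to the norm
$\big(\int\mu\,(\varphi^2+|\nabla\varphi|^2)\big)^{1/2}$, on functions
supported in a fixed bounded set. So it is enough to approximate
$\varphi\in\W_c$ in this norm.

Let $\varphi$ vanish outside $B_R\times(0,T)$. Choose
$\psi_j\in C_0^\infty(B_R\times(0,T))$ converging to $\varphi_x$ in
$L^2(\mu)$, and let $\varphi_j(y,x):=-\int_x^T\psi_j(y,t)\,dt$. Then
$\varphi_j\to\varphi$ and $\partial_x\varphi_j\to\varphi_x$ in
$L^2(\mu)$. After convolution in $y$ with a fixed mollifier, the
horizontal derivatives converge as well. Finally, the mollifications of
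$\varphi$ in $y$ converge to $\varphi$, because $\mu$ does not depend on
$y$.~\CVD

\subsection{The linearized equation}

We write $Q(\cdot,\cdot)$ for the bilinear form associated with $Q$. It
makes sense as soon as one argument is in $\W$ and the other is in
$\W_c$. A function $\xi\in\W$ \emph{solves the linearized equation} if
$Q(\xi,\varphi)=0$ for all $\varphi\in\W_c$.

\begin{lemma}\label{lin}
Let $u$ be a bounded weak solution of \eqref{eq} and let
$e\in{\rm S}^{n-1}$. Then $\xi:=\partial_eu$ belongs to $\W$ and solves
the linearized equation. Moreover, if $\eta$ is Lipschitz with compact
support, then
\begin{equation}\label{id}
Q(\xi\eta)=\int_{\R^{n+1}_+}\mu\,\xi^2|\nabla\eta|^2,\qquad
Q(\xi_+\eta)=\int_{\R^{n+1}_+}\mu\,\xi_+^2|\nabla\eta|^2.
\end{equation}
\end{lemma}

\PF For $0<t<1$, let $v(y,x):=\big(u(y+te,x)-u(y,x)\big)/t$. We subtract
\eqref{weak} from its translate and take $\varphi:=v\eta^2$. Since
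$$ \nabla v\cdot\nabla(v\eta^2)=|\nabla(v\eta)|^2-v^2|\nabla\eta|^2,$$
the Lipschitz bounds in $(H)$ give
$$ \int_{\R^{n+1}_+}\mu\,|\nabla(v\eta)|^2\le
\int_{\R^{n+1}_+}\mu\,v^2|\nabla\eta|^2
+C\int_{\R^n}\max_{x\ge0}\,(v\eta)^2\,dy,$$
with $C$ independent of $t$. By Lemma~\ref{trace}, the last term is at
most one half of the left-hand side plus $C\int\mu\,v^2\eta^2$. On
bounded sets, $v$ is bounded in $L^2(\mu)$ uniformly in $t$, because
$\partial_eu\in L^2(\mu)$ locally. Letting $t\to0$, we obtain
$\xi\in\W$.

By the continuity of the trace, $u(\cdot,0)\in H^1_{\rm loc}(\R^n)$ and
$\partial_e\big(u(\cdot,0)\big)=\xi(\cdot,0)$. The chain rule for
Lipschitz functions then gives $\partial_ef(u)=f'(u)\,\xi$ on the
boundary, and $\partial_eg(x,u)=g_u(x,u)\,\xi$ for almost every $x$. The
exceptional values of $f'$ and $g_u$ play no role, since $\xi$ vanishes
almost everywhere on the set where they occur. We now use \eqref{weak}
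with $\partial_e\varphi$ in place of $\varphi$ and integrate by parts in
$y$. This gives $Q(\xi,\varphi)=0$ for smooth $\varphi$, and so for
$\varphi\in\W_c$, as in Lemma~\ref{dens}. The choices
$\varphi:=\xi\eta^2$ and $\varphi:=\xi_+\eta^2$ yield \eqref{id}.~\CVD
\medskip

A strong maximum principle is also available under $(H)$ alone:

\begin{lemma}\label{smp}
If $\zeta\in\W$ is nonnegative and solves the linearized equation, then
either $\zeta=0$ almost everywhere or $\zeta>0$ almost everywhere.
\end{lemma}

\PF For $\delta>0$, let $\zeta_\delta:=\log(1+\zeta/\delta)$. Testing
the equation with $\eta^2/(\zeta+\delta)$ and using the Cauchy--Schwarz
inequality, we find
$$ \int_{\R^{n+1}_+}\mu\,\eta^2|\nabla\zeta_\delta|^2\le
\int_{\R^{n+1}_+}\Big(4\mu\,|\nabla\eta|^2+2\ell\,\eta^2\Big)
+2\int_{\partial\R^{n+1}_+}|f'(u)|\,\eta^2.$$
Since $1/\mu\in L^1(B_R^+)$, it follows that $\nabla\zeta_\delta$ is
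bounded in $L^1(B_R^+)$, uniformly in $\delta$.

Suppose that $\zeta$ vanishes on a set of positive measure, and take $R$
so large that this set meets $B_R^+$ in positive measure. By the
Poincar\'e inequality, $\zeta_\delta$ is then bounded in $L^1(B_R^+)$ as
$\delta\to0$. This forces $\zeta=0$ almost everywhere in $B_R^+$.~\CVD

\section{Proof of Theorem \ref{GRAD}}

Let $D:=\osc u$; we may suppose that $D>0$. We introduce the measure
$$ \nu:=h_0\,\delta_0+h(x)\,dx\qquad{\mbox{on $[0,+\infty)$,}}$$
whose total mass is $H$. We shall compare the difference between $u$ and
its reflection across a vertical hyperplane with a function of the
height $x$ and of the distance $r$ from the hyperplane.

\subsection{Two barriers}

The first barrier controls the behavior as $x\to+\infty$.

\begin{lemma}\label{khas}
For every $\lambda>0$ there is a nondecreasing, locally absolutely
continuous function $k_\lambda$ on $[0,+\infty)$ such that
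\begin{equation}\label{keq}
\mu(x)\,k_\lambda'(x)=\lambda\int_0^x\mu\,k_\lambda
\qquad{\mbox{and}}\qquad
1+\lambda\tau\le k_\lambda\le e^{\lambda\tau}.
\end{equation}
In particular, $k_\lambda$ is unbounded if and only if \eqref{F} holds.
\end{lemma}

\PF Define $p_0:=1$ and
$p_{j+1}(x):=\int_0^x\mu(t)^{-1}\int_0^t\mu\,p_j\,dt$. These functions
are nondecreasing, so $p_{j+1}'\le\tau'p_j$. By induction,
$0\le p_j\le\tau^j/j!$, and $p_1=\tau$. We take
$k_\lambda:=\sum_j\lambda^jp_j$.~\CVD
\medskip

It follows from \eqref{keq} that
$\int_0^T\mu\,(k_\lambda')^2<+\infty$, and that
$$ \int_0^T\mu\,k_\lambda'\varphi'=-\lambda\int_0^T\mu\,k_\lambda\varphi$$
for every $\varphi$ in the space
$$ V_T:=\Big\{\varphi\in W^{1,1}((0,T)){\mbox{ s.t. }}
\int_0^T\mu\,(\varphi')^2<+\infty{\mbox{ and }}\varphi(T)=0\Big\}.$$

The second barrier is the main tool. We denote by $\|\cdot\|$ the norm
of the Hilbert space $E:=L^2((0,T),\mu\,dx)$.

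\begin{lemma}\label{bar}
For every $T>0$ there is a function $\Omega_T=\Omega_T(r,x)\ge0$ on
$[0,+\infty)\times[0,T]$ with the following properties.
\begin{itemize}
\item[(a)] The map $r\mapsto\Omega_T(r,\cdot)$ is Lipschitz with values
in $E$ and bounded with values in $V_T$. For every $r\ge0$,
\begin{equation}\label{slope}
\|\Omega_T(r,\cdot)\|^2\le2DH\,r^2.
\end{equation}
\item[(b)] Let $L>0$, and let $\varphi\ge0$ belong to
$H^1_0((0,L);E)\cap L^2((0,L);V_T)$. Suppose that, for almost every $r$,
we have $\Omega_T+\varphi\le D$ at all the points $x\in[0,T]$ where
$\varphi(r,x)>0$. Then
\begin{equation}\label{super}
\int_0^L\!\!\int_0^T\mu\,\nabla\Omega_T\cdot\nabla\varphi\,dx\,dr\ \ge\
\int_0^L\!\!\int_{[0,T]}\varphi\,d\nu\,dr.
\end{equation}
\end{itemize}
\end{lemma}

\PF For $\varphi\in V_T$, we set
$$ \Phi(\varphi):=\frac12\int_0^T\mu\,(\varphi')^2
-\int_{[0,T]}\min\{\varphi,D\}\,d\nu,$$
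and we put $\Phi:=+\infty$ on the rest of $E$. This functional is
convex, $\Phi(0)=0$, and
\begin{equation}\label{coer}
\Phi(\varphi)\ge\frac12\int_0^T\mu\,(\varphi')^2-DH.
\end{equation}
Bounded subsets of $V_T$ are precompact in $C([0,T])$, because
$1/\mu\in L^1((0,T))$. Therefore $\Phi$ is lower semicontinuous on $E$,
and it attains its minimum at some $\varphi_*$. We write
$\Phi(\varphi_*)=-\kappa$, with $0\le\kappa\le DH$.

Consider
$$ J(\Omega):=\int_0^{+\infty}\Big(\frac12\|\Omega'(r)\|^2
+\Phi(\Omega(r))+\kappa\Big)\,dr$$
on the curves $\Omega\in H^1_{\rm loc}([0,+\infty);E)$ with
$\Omega(0)=0$. The integrand is nonnegative, and $J$ is finite on the
curve $\min\{r,1\}\,\varphi_*$. Along a subsequence of a minimizing
sequence, the derivatives converge weakly in $L^2((0,+\infty);E)$, and
so the curves converge weakly in $E$ at each $r$. Since $\Phi$ is weakly
lower semicontinuous, Fatou's Lemma shows that the limit $\Omega$ is a
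minimizer. The minimizer is unique, by the strict convexity of the first
term.

Suppose that $P:E\to E$ is $1$-Lipschitz, that $P(0)=0$ and that
$\Phi\circ P\le\Phi$. Then $J(P\circ\Omega)\le J(\Omega)$, whence
$P\circ\Omega=\Omega$. Taking $P(\varphi):=\varphi_+$, we get
$\Omega\ge0$. Taking for $P$ the projection onto the closed convex set
$\{\Phi\le0\}$, we get
\begin{equation}\label{neg}
\Phi(\Omega(r))\le0\qquad{\mbox{for every $r\ge0$.}}
\end{equation}
By \eqref{coer}, $\Omega$ is thus bounded with values in $V_T$.

Next, let $\eta\in C_0^\infty((0,+\infty))$ and
$\theta(r):=r+t\eta(r)$, with $|t|$ small. We have
$$ J(\Omega\circ\theta^{-1})=\int_0^{+\infty}\Big(
\frac{\|\Omega'\|^2}{2\,(1+t\eta')}
+\big(\Phi(\Omega)+\kappa\big)(1+t\eta')\Big)\,dr.$$
The derivative at $t=0$ vanishes for every $\eta$, so
$\Phi(\Omega)+\kappa-\frac12\|\Omega'\|^2$ is almost everywhere equal to
a constant. This function is integrable on $(0,+\infty)$, so the
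constant is zero. Recalling \eqref{neg}, we conclude that
$$ \|\Omega'(r)\|^2=2\big(\Phi(\Omega(r))+\kappa\big)\le2\kappa\le2DH$$
for almost every $r$. This proves (a), with $\Omega_T:=\Omega$.

If $\varphi$ is as in (b), extended by zero for $r>L$, and $0<t<1$, then
$$ \min\{\Omega+t\varphi,D\}=\min\{\Omega,D\}+t\varphi.$$
Dividing the inequality $J(\Omega+t\varphi)-J(\Omega)\ge0$ by $t$ and
letting $t\to0$, we obtain \eqref{super}.~\CVD

\subsection{Comparison with the reflected solution}

We first assume \eqref{F}. Fix a hyperplane of $\R^n$ and an orientation
of its normal. After a rigid motion in $y$, we can write
$y=(r,z)\in\R\times\R^{n-1}$, with the hyperplane given by $\{r=0\}$.
Let
$$ u^*(r,z,x):=u(-r,z,x)\qquad{\mbox{and}}\qquad w:=u-u^*.$$
The function $u^*$ is a weak solution too. Also, $w\le D$, and $w=0$ on
$\{r=0\}$.

Given $L,T,\delta>0$, we set $k:=k_{1/L^2}$ and
$$ B(r,z,x):=\frac{Dr}{L}
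+\Big(\frac{2D\,k(x)}{k(T)}
+\delta\sum_{j=1}^{n-1}\cosh\frac{z_j}{L}\Big)\cos\frac rL$$
in the slab $S:=(0,L)\times\R^{n-1}\times(0,T)$. Since
$\cos(r/L)>1/2$ in $S$, the function $B$ is nonnegative. It is at least
$D$ when $r=L$, when $x=T$, and when $|z|$ is large. As $\Omega_T\ge0$,
the function
$$ \varphi:=(w-\Omega_T-B)_+$$
vanishes on $\{r=0\}$, on $\{r=L\}$, on $\{x=T\}$, and for large $|z|$.
Extended by zero outside $S$, it belongs to $\W_c$.

We test $w$, $\Omega_T$ and $B$ against $\varphi$. Wherever
$\varphi>0$, including on $\{x=0\}$, we have $u^*<u$. Hence
\eqref{weak} and the definitions of $h$ and $h_0$ give
\begin{align*}
\int_S\mu\,\nabla w\cdot\nabla\varphi
&=\int_S\big(g(x,u^*)-g(x,u)\big)\varphi
+\int_{\partial\R^{n+1}_+}\big(f(u)-f(u^*)\big)\varphi\\
&\le\int_{\R^n}\int_{[0,T]}\varphi\,d\nu\,dy.
\end{align*}
Wherever $\varphi>0$ we also have $\Omega_T+\varphi=w-B\le D$. So
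\eqref{super} applies for almost every $z$, and
$$ \int_S\mu\,\nabla\Omega_T\cdot\nabla\varphi\ge
\int_{\R^n}\int_{[0,T]}\varphi\,d\nu\,dy.$$
Finally, $\int_S\mu\,\nabla B\cdot\nabla\varphi=0$. For the term
$k(x)\cos(r/L)$ this follows from \eqref{keq}, and the remaining terms
of $B$ are harmonic functions of $y$.

Combining these three relations, we find
$\int_S\mu\,|\nabla\varphi|^2\le0$, and so $\varphi=0$. Letting
$\delta\to0$, we obtain
\begin{equation}\label{comp}
w\le\Omega_T+\frac{Dr}{L}+\frac{2D\,k(x)}{k(T)}
\qquad{\mbox{almost everywhere in $S$.}}
\end{equation}
Extend $\Omega_T$ by zero for $x>T$, and define
$$ \Omega_\infty(r,x):=\liminf_{\N\ni T\to+\infty}\Omega_T(r,x).$$
This function depends neither on $L$ nor on the hyperplane. By
\eqref{slope} and Fatou's Lemma,
\begin{equation}\label{slope2}
\int_0^{+\infty}\mu(x)\,\Omega_\infty(r,x)^2\,dx\le2DH\,r^2
\qquad{\mbox{for every $r>0$.}}
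\end{equation}
Because of \eqref{F}, $k(T)\to+\infty$. Sending first $T$ and then $L$
to $+\infty$ in \eqref{comp}, we conclude that
\begin{equation}\label{comp2}
w(r,z,x)\le\Omega_\infty(r,x)\qquad
{\mbox{almost everywhere in $\{r>0\}$.}}
\end{equation}

Suppose now, instead of \eqref{F}, that $\osc u(\cdot,T_j)\to0$ for some
sequence $T_j\to+\infty$. We then take $T:=T_j$, and we replace the term
$2D\,k(x)\cos(r/L)/k(T)$ in $B$ by the constant $\osc u(\cdot,T_j)$,
which bounds $w$ on $\{x=T_j\}$. Defining $\Omega_\infty$ along this
sequence, we reach \eqref{slope2} and \eqref{comp2} in the same way.

\subsection{End of the proof}

Let $e\in{\rm S}^{n-1}$. We apply \eqref{comp2} to all the hyperplanes
orthogonal to $e$. By Fubini's Theorem, for almost every $r>0$,
\begin{equation}\label{incr}
u(y+re,x)-u(y-re,x)\le\Omega_\infty(r,x)\quad
{\mbox{for almost every $(y,x)$.}}
\end{equation}
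Choose $r_j\to0$ such that \eqref{incr} holds with $r=r_j$, for all $e$
in a countable dense subset of ${\rm S}^{n-1}$, and set
$$ \Lambda(x):=\liminf_{j\to+\infty}\frac{\Omega_\infty(r_j,x)}{2r_j}.$$
By \eqref{slope2} and Fatou's Lemma,
$\int_0^{+\infty}\mu\,\Lambda^2\le DH/2$. For almost every fixed $x$, we
divide \eqref{incr} by $2r_j$ and pass to the limit, in the sense of
distributions on $\R^n$, along a subsequence which realizes
$\Lambda(x)$. This gives $\partial_eu(\cdot,x)\le\Lambda(x)$ for a dense
set of directions. Hence $|\nabla_yu(\cdot,x)|\le\Lambda(x)$, which
proves \eqref{grad}.

To see that the constant is optimal, let $\e\in(0,1)$ and choose
$W\in C^2(\R)$, positive in $(-1,1)$, with
$$ W(\pm1)=W'(\pm1)=0,\qquad|W'|\le1,\qquad W(0)\ge1-\e.$$
Let $q$ be the increasing solution of $q'=\sqrt{2W(q)}$ with $q(0)=0$.
Then $u:=q(y_1)$ solves \eqref{eq} with $\mu:=e^{-x}$, $f:=0$ and
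$g(x,t):=\mu(x)W'(t)$. Condition \eqref{F} holds, $\osc u=2$ and
$H\le2$. So the right-hand side of \eqref{grad} is at most $2$, while
the left-hand side is at least $q'(0)^2\ge2-2\e$.~\CVD

\section{Proof of Theorem \ref{SYM}}

We first show, in any dimension, that a suitable bound on the horizontal
energy gives a sign to every horizontal derivative of a stable solution.

\begin{lemma}\label{sign}
Let $u$ be a bounded and stable weak solution of \eqref{eq}. Suppose
that there are numbers $E_j>0$ with
\begin{equation}\label{parab}
\int_{B^+_{2^{j+1}}}\mu\,|\nabla_yu|^2\le E_j\qquad{\mbox{and}}\qquad
\sum_{j=1}^{+\infty}\frac{4^j}{E_j}=+\infty.
\end{equation}
Then, for each $e\in{\rm S}^{n-1}$, the function $\partial_eu$ is
positive almost everywhere, negative almost everywhere, or zero almost
everywhere.
\end{lemma}

\PF Given $m\in\N$, $m\ge1$, choose $m'>m$ such that
$$ \Sigma:=\sum_{j=m}^{m'}\frac{4^j}{E_j}\ge m.$$
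Let $\eta_m$ be the continuous radial function on $\R^{n+1}$ which
equals $1$ in $B_{2^m}$, vanishes outside $B_{2^{m'+1}}$, and decreases
linearly by the amount $4^j/(E_j\Sigma)$ between the radii $2^j$ and
$2^{j+1}$, for $m\le j\le m'$. With $\xi:=\partial_eu$, formula
\eqref{id} gives
$$ Q(\xi_+\eta_m)\le\sum_{j=m}^{m'}
\Big(\frac{2^j}{E_j\Sigma}\Big)^2E_j=\frac1\Sigma\le\frac1m.$$

Let $\varphi\in\W_c$. For large $m$, we have $\eta_m=1$ near the support
of $\varphi$. Since $Q$ is nonnegative on $\W_c$, the Cauchy--Schwarz
inequality yields
$$ Q(\xi_+,\varphi)^2=Q(\xi_+\eta_m,\varphi)^2\le\frac{Q(\varphi)}{m}.$$
Thus $\xi_+$ solves the linearized equation. By Lemma~\ref{smp}, either
$\xi>0$ almost everywhere or $\xi\le0$ almost everywhere. The same
argument applies to $-e$, and the claim follows.~\CVD
\medskip

Now let $n=2$. If \eqref{A} holds, Theorem~\ref{GRAD} gives
$$ \int_{B_R^+}\mu\,|\nabla_yu|^2\le\frac\pi2\,R^2H\,\osc u,$$
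so \eqref{parab} holds with $E_j:=C\,4^j$.

If \eqref{B} holds, let $\eta$ be a cutoff function supported in
$B_{2R}$, with $0\le\eta\le1$, $\eta=1$ in $B_R$ and
$|\nabla\eta|\le2/R$. Taking $\varphi:=u\eta^2$ in \eqref{weak}, we
obtain
\begin{align*}
\int_{B_R^+}\mu\,|\nabla u|^2
&\le\int_{\R^3_+}\Big(4\mu\,u^2|\nabla\eta|^2-2g(x,u)\,u\,\eta^2\Big)
+2\int_{\partial\R^3_+}f(u)\,u\,\eta^2\\
&\le C\,\big(M(2R)+R^2\big).
\end{align*}
So we may take $E_j:=C\,(M(2^{j+2})+4^j)$. The second condition in
\eqref{B} implies that $\sum_j4^j/M(2^j)=+\infty$. The series still
diverges if its terms are truncated at $1$, and \eqref{parab} follows
again.

In either case, Lemma~\ref{sign} shows that the two closed sets
$$ \{e\in{\rm S}^1{\mbox{ s.t. }}\partial_eu\ge0\}
\qquad{\mbox{and}}\qquad
\{e\in{\rm S}^1{\mbox{ s.t. }}\partial_eu\le0\}$$
cover ${\rm S}^1$. They are exchanged by $e\mapsto-e$, so neither is
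empty. As ${\rm S}^1$ is connected, they have a common point $e_o$, and
$\partial_{e_o}u=0$ in $\R^3_+$. Therefore
$u(y,x)=u_o(\omega\cdot y,x)$, where $\omega$ is a unit vector
orthogonal to $e_o$. The last assertion of Theorem~\ref{SYM} is
Lemma~\ref{sign} with $e:=\omega$, after replacing $\omega$ by $-\omega$
if necessary.~\CVD

\section{Proof of Theorem \ref{OPT}}

We start with (i). If \eqref{F} fails, the function $k_1$ of
Lemma~\ref{khas} is bounded. By \eqref{keq},
$$ u(y,x):=k_1(x)\,(\cos y_1+\cos y_2)$$
is a bounded weak solution of \eqref{eq} with $f=0$ and $g=0$. It is
stable, because $Q(\varphi)=\int\mu\,|\nabla\varphi|^2$. The values of
$\nabla_yu$ span $\R^2$, so \eqref{1D} does not hold.

To prove (ii), we set
$$ N:=\a+3>10,\qquad P(y,x):=1+|y|^2+(1+x)^2,$$
and ${\mathcal L}:=\mu^{-1}{\rm div}\,(\mu\nabla\,\cdot\,)$. For every
$p>0$,
\begin{equation}\label{LP}
\begin{split}
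-{\mathcal L}P^{-p}&=2p\,(N-2p-2)\,P^{-p-1}+4p\,(p+1)\,P^{-p-2},\\
-\partial_xP^{-p}&=2p\,P^{-p-1}\qquad{\mbox{on $\{x=0\}$.}}
\end{split}
\end{equation}
Since $N>10$, we can fix $p\in(0,1)$ so small that
\begin{equation}\label{psmall}
(p+1)(N-2p-2)\le2(N-6).
\end{equation}
Let $u:=2-P^{-p}$, which takes values in $(1,2)$ and is not of the form
\eqref{1D}. For $t\ge1$, define
$$ G(t):=2p\,(N-2p-2)\,(2-t)_+^{1+1/p}+4p\,(p+1)\,(2-t)_+^{1+2/p},$$
and let $G(t):=t\,G(1)$ for $t<1$. By \eqref{LP}, $u$ solves \eqref{eq}
with
$$ g(x,t):=\mu(x)\,G(t)\qquad{\mbox{and}}\qquad
f(t):=-2p\,(2-t)_+^{1+1/p}.$$
These functions satisfy $(H)$, and $g(x,t)\,t\ge0$.

It remains to check stability. We have
\begin{align*}
-G'(u)&=2(p+1)(N-2p-2)\,P^{-1}+4(p+1)(p+2)\,P^{-2},\\
f'(u)&=2(p+1)\,P^{-1}.
\end{align*}
On the other hand, by \eqref{LP}, the function $\psi:=P^{-2}$ satisfies
$$ -{\mathcal L}\psi=\big(4(N-6)P^{-1}+24P^{-2}\big)\,\psi,$$
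and $-\psi_x=4P^{-1}\psi$ on $\{x=0\}$. Using \eqref{psmall} and $p<1$,
we see that
$$ -{\mathcal L}\psi+G'(u)\,\psi\ge0\ {\mbox{ in $\R^3_+$,}}\qquad
-\psi_x\ge f'(u)\,\psi\ {\mbox{ on $\partial\R^3_+$.}}$$
Since $\mu(0)=1$, this means that $Q(\psi,\varphi^2/\psi)\ge0$ for every
$\varphi\in C_0^\infty(\R^3)$. As
$\nabla\psi\cdot\nabla(\varphi^2/\psi)\le|\nabla\varphi|^2$, we conclude
that $Q(\varphi)\ge0$.~\CVD

\section{Proof of Theorem \ref{ROT}}

Suppose that $u$ is invariant under the rotations of
$y':=(y_1,\dots,y_m)$, where $2\le m\le n$ and
\begin{equation}\label{dim}
4(m-1)>(n-2)^2.
\end{equation}
This condition holds for $m=n-1$ when $3\le n\le5$, and for $m=n$ when
$2\le n\le6$. It is therefore enough to prove that $F:=\nabla_{y'}u$
vanishes.

By Lemma~\ref{lin}, the components of $F$ belong to $\W$, and so does
$|F|$. For $\eta$ Lipschitz with compact support, \eqref{id} gives
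\begin{align*}
0\le Q(|F|\eta)&=\sum_{j=1}^mQ(u_{y_j}\eta)
-\int_{\R^{n+1}_+}\mu\,\eta^2\big(|\nabla F|^2-|\nabla|F||^2\big)\\
&=\int_{\R^{n+1}_+}\mu\,|F|^2|\nabla\eta|^2
-\int_{\R^{n+1}_+}\mu\,\eta^2\big(|\nabla F|^2-|\nabla|F||^2\big).
\end{align*}
With $\rho:=|y'|$, we have $F=u_\rho\,y'/\rho$. Hence, almost
everywhere,
$$ |\nabla F|^2-|\nabla|F||^2=(m-1)\frac{|F|^2}{\rho^2}
\ge(m-1)\frac{|F|^2}{|y|^2},$$
and consequently
\begin{equation}\label{hardy}
(m-1)\int_{\R^{n+1}_+}\mu\,\frac{|F|^2}{|y|^2}\,\eta^2\le
\int_{\R^{n+1}_+}\mu\,|F|^2|\nabla\eta|^2.
\end{equation}

By \eqref{dim}, there is $a>0$ with $(n-2)/2<a<\sqrt{m-1}$. Let $\theta$
be a smooth function with $0\le\theta\le1$, equal to $1$ on $[0,1]$ and
to $0$ on $[2,+\infty)$. We use \eqref{hardy} with
$$ \eta:=\min\{1,|y|^{-a}\}\,\theta(|y|/R)\,\theta(x/T).$$
By Theorem~\ref{GRAD}, the function
$y\mapsto\int_0^{+\infty}\mu\,|F|^2\,dx$ is bounded. So the term
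produced by the derivative of the cutoff in $x$ disappears as
$T\to+\infty$. The terms produced by the derivative of the cutoff in $y$
are then at most $CR^{n-2-2a}$, which tends to zero as $R\to+\infty$.
What remains is
$$ (m-1)\int_{\R^{n+1}_+}\mu\,\frac{|F|^2}{|y|^2}\min\{1,|y|^{-2a}\}
\le a^2\int_{\{|y|>1\}}\mu\,\frac{|F|^2}{|y|^{2+2a}}.$$
The right-hand side is finite, because $2+2a>n$. Since $a^2<m-1$, this
is only possible if $F=0$.~\CVD

\end{document}
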